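# From Lagrangians to closed-form likelihoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the tree-level rates in a global fit can be computed once, before the scan, for all couplings, widths and spacelike mediator masses, with guaranteed accuracy. The GAMBIT Universal Model Machine (GUM) generates code that recomputes these rates at every parameter point, and existing morphing avoids this only for polynomial parameter dependence. We give a morphing formula that reproduces any tree-level squared amplitude to relative error $\epsilon$ at every phase-space point, interference included. With $r$ varying denominator parameters it needs $O(\ln^r(1/\epsilon))$ templates. The leading coefficient is independent of the number of propagators, and we prove that it is optimal in the worst case. We also construct a single event sample whose statistical overhead is logarithmic in the range of each parameter. For the dark matter model of the GUM paper at fixed masses, 31 templates cover the whole coupling plane to 1%, and the sample need be only 25 times as large as a single-point run. All results are analytic.

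## 1 Introduction

A theory beyond the Standard Model must face collider, astrophysical and cosmological data together. Global fits make this comparison by evaluating a joint likelihood at many parameter points. Their reach depends on how easily the likelihood can be implemented and on how cheaply it can be evaluated.

Bloor et al. [1] addressed the first issue with GUM, which turns a FeynRules or SARAH Lagrangian into GAMBIT [2] code. The second issue remains, because that code calls its backends afresh at each point. The dark matter fit in Ref. [1] varied four parameters. The accompanying collider scan needed 12 million events per point and varied only one. Later fits of GUM-generated models interpolated between precomputed grid points [3], with no bound on the interpolation error.

Two general methods avoid repeated simulation. Matrix-element reweighting [4–6] reuses one sample, or a mixture of samples [7], but loses precision as the hypotheses move apart. Morphing [8,9] writes a yield as a finite sum of templates. It is exact when the squared amplitude is polynomial in the parameters. A coupling-dependent width violates this condition, and is usually treated in the narrow-width approximation [9]. Rescaling rules [10] and spectral decompositions [11] cover particular single-mediator topologies.

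Here we extend morphing to arbitrary tree-level processes with finite, varying widths and varying spacelike masses. We also bound in advance the number of events needed to fill the templates. Table 1 compares the methods.

| Method | Parameters covered | Simulation cost | Error control |
|---|---|---|---|
| GUM [1] | all | one run per scan point | statistical, point by point |
| Grids [3] | those on the grid | one run per node | interpolation error not bounded |
| Reweighting [4–7] | couplings, widths, propagator masses | one sample, size not known in advance | estimated from the weights |
| Morphing [8,9] | couplings, at fixed or narrow width | finite basis | exact in that regime |
| This work | couplings, widths, spacelike masses | one sample, size given by Eq. (4) | uniform over parameters, for any cuts |

*Table 1: Ways of obtaining signal yields over a parameter space.*

Several of our tools are known. The best relative approximation of a single Cauchy kernel follows from Zolotarev's rational functions [12,13]. Sampling from the envelope of a family of densities goes back to Shtarkov [14] and to sensitivity sampling [15], and its version for linear spaces is Christoffel sampling [16]. The weight in Eq. (11) comes from the theory of magnitude [17]. The simplex count behind our factor $1/r!$ is familiar from the approximation of analytic functions [18]. The new results are the relative-error formula for any number of interfering propagators, its sharp template count, and the envelope bound for general tree amplitudes.

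Sec. 2 gives the construction, Sec. 3 describes its use and limitations, and Sec. 4 works through an example. We summarise in Sec. 5. The lower bounds are proved in the Appendices.

## 2 Design

### 2.1 Rates from a Lagrangian

Fix a tree-level process with fixed external masses. Let $\Phi$ be the hard-scattering configuration passed to the shower, and $W_\theta(\Phi)$ the squared amplitude at parameter point $\theta$. The measure $d\lambda(\Phi)$ contains the phase space, flux, parton densities, generator cuts and luminosity. The yield in signal region $\alpha=1,\dots,J$ and the total yield are

$$s_\alpha(\theta)=\int a_\alpha W_\theta\,d\lambda,\qquad S(\theta)=\int W_\theta\,d\lambda .$$

Here $a_\alpha(\Phi)\in[0,1]$ is the probability of passing the selection after showering and detector simulation. As in all reweighting, we assume that this simulation depends on $\Phi$ and not on $\theta$. We assume nothing else about it.

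We call any parameter in the numerator of a Feynman rule a *coupling*. Couplings are unrestricted. The denominators contain $r$ further parameters $\gamma_j\in[\gamma_j^-,\gamma_j^+]$, with $\kappa_j=\gamma_j^+/\gamma_j^->1$. These may be arbitrary functions of the couplings, and are of two kinds:

- **Widths.** For a particle of fixed mass $M$, set $\gamma=M\Gamma$. Then $|q^2-M^2+i\gamma|^2=y+\gamma^2$, with $y=(q^2-M^2)^2$.
- **Spacelike masses.** For a zero-width propagator with $q^2\le0$, set $\gamma=M$. Then $|q^2-M^2|^2=(y+\gamma^2)^2$, with $y=-q^2$.

Let $m_j$ be the number of momentum channels in which particle $j$ appears, doubled for a spacelike mass, and let $\nu=2\sum_jm_j$. In the mass basis, a tree diagram contains each channel at most once. Putting the diagrams over a common denominator therefore gives

$$W_\theta=\|A(\Phi)v(\theta)\|^2\,w_\gamma=\sum_{b=1}^Du_b(\theta)P_b(\Phi;\gamma)\,w_\gamma,\qquad w_\gamma=\prod_{j=1}^r\prod_{l=1}^{m_j}\frac1{y_{jl}(\Phi)+\gamma_j^2},\tag{1}$$

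with all $y_{jl}\ge0$. The norm sums over helicities and colours, and we assume $\int\|A\|^2w_\gamma\,d\lambda<\infty$.

The vector $v\in\mathbb C^d$ lists the monomials in the numerator of the amplitude. If the diagrams carry $d_0$ distinct coupling monomials, then $d\le d_0\prod_j(m_j+1)$. The $u_b$ are the $D\le d_0^2$ real coupling structures that ordinary morphing uses at fixed $\gamma$. Each $P_b$ is a real polynomial of degree at most $2m_j$ in $\gamma_j$.

The range of $\gamma_j$ enters through the number $\rho_j$ defined by

$$\ln\rho_j=\frac{\pi\,\mathbf K(1/\kappa_j)}{\mathbf K\big(\sqrt{1-\kappa_j^{-2}}\big)}\ \ge\ \frac{\pi^2}{2\ln4\kappa_j},\tag{2}$$

where $\mathbf K$ is the complete elliptic integral of the first kind [13].

Finally, regard the varied couplings, masses and widths, together with one extra number $t$, as $K$ independent real variables. For fixed $\Phi$ and any $q(\Phi)\ge0$, clearing denominators turns $W_\theta(\Phi)>t\,q(\Phi)$ into a polynomial inequality. Let $\Delta$ bound its degree. For $2N\ge K$ and $0<\delta<1$, define

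$$\Lambda=K\ln\frac{16e\Delta N}{K}+\ln\frac{8J}{\delta}.\tag{3}$$

### 2.2 Main result

**Theorem 1.** *Let $0<\epsilon<1$ and $h>0$. Simulate $N$ events from the density of Sec. 2.4, where*

$$N\ge\frac{4C\Lambda}{h^2},\qquad C=d\prod_{j=1}^r(1+m_j\ln\kappa_j).\tag{4}$$

*These events determine numbers $\hat s_{\alpha i}$, and there are explicit functions $c_i(\theta)$, such that $\tilde s_\alpha(\theta)=\sum_{i=1}^Tc_i(\theta)\hat s_{\alpha i}$ satisfies*

$$\big|\sqrt{\tilde s_\alpha}-\sqrt{s_\alpha}\big|\le\epsilon\sqrt{s_\alpha}+(1+\epsilon)h\sqrt S\tag{5}$$

*for all $\theta$ and $\alpha$ simultaneously, with probability at least $1-\delta$. The number of templates can be chosen to obey*

$$T\le D\prod_j(2m_jn_j+1),\qquad n_j=\Big\lceil\frac2{\pi^2}\ln(4\kappa_j)\ln\frac{4\nu}\epsilon\Big\rceil,\tag{6}$$

*or, as $\epsilon\to0$,*

$$T\le(1+o(1))\,\frac{D\,\ln^r(1/\epsilon)}{r!\,\prod_j\ln\rho_j}.\tag{7}$$

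Neither $N$ nor $T$ depends on the number of points in the scan. Since Eq. (5) holds everywhere at once, it also holds at points that an optimiser selects after seeing the estimates.

### 2.3 Templates

Approximating diagrams separately controls the error only relative to their incoherent sum, which can greatly exceed $W_\theta$. We instead multiply the whole of $W_\theta$ by a factor that is close to one and cancels all of its $\Phi$-dependent poles.

We need Zolotarev's function of degree $n$ for $[\gamma^-,\gamma^+]$,

$$B(\gamma)=\prod_{i=1}^n\frac{\gamma-\xi_i}{\gamma+\xi_i},\qquad \xi_i=\gamma^+\,\mathrm{dn}\Big(\frac{2i-1}{2n}\mathbf K(k'),k'\Big),\qquad k'=\sqrt{1-\kappa^{-2}}.$$

It has modulus one on the imaginary axis, and $|B|\le2\rho^{-n}$ on $[\gamma^-,\gamma^+]$ (Ref. [12], Sec. 3.1; Ref. [13], Sec. 3).

Take such a function $B_j$, of degree $n_j$, for each $j$. Each factor $y_{jl}+\gamma_j^2$ has two roots $\omega=\pm i\sqrt{y_{jl}}$. To each root assign $z=B_j(\gamma_j)/B_j(\omega)$. This gives numbers $z_1,\dots,z_\nu$ with $|z_p|\le\eta:=2\max_j\rho_j^{-n_j}$.

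Let $H_i$ be the sum of all monomials of degree $i$ in its arguments. For an integer $k\ge1$, define

$$\widetilde W_\theta=W_\theta\prod_{p=1}^\nu(1-z_p)\sum_{i=0}^{k-1}H_i(z_1,\dots,z_\nu).\tag{8}$$

**Proposition 2.** *$\widetilde W_\theta$ is real, and for all $\Phi$ and $\theta$,*

$$|\widetilde W_\theta-W_\theta|\le\binom{k+\nu-1}{k}(1+\eta)^{\nu-1}\eta^k\,W_\theta.\tag{9}$$

*There are benchmarks $\theta_i$ and functions $c_i$, independent of $\Phi$, with $\widetilde W_\theta=\sum_{i=1}^Tc_i(\theta)\widetilde W_{\theta_i}$ and*

$$T\le D\binom{k+\nu+r-1}{r}\prod_jn_j.\tag{10}$$

*For $k=1$ one can also take $T\le D\prod_j(2m_jn_j+1)$.*

*Proof.* The $z_p$ occur in conjugate pairs, so $\widetilde W_\theta$ is real.

For the error, put $U_p=\sum_{i<k}H_i(z_1,\dots,z_p)$ and $U_0=1$. The identity $H_i(z_1,\dots,z_p)=H_i(z_1,\dots,z_{p-1})+z_pH_{i-1}(z_1,\dots,z_p)$ gives

$$(1-z_p)U_p=U_{p-1}-z_pH_{k-1}(z_1,\dots,z_p).$$

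Multiplying by $\prod_{p'<p}(1-z_{p'})$ and summing over $p$ yields

$$1-U_\nu\prod_{p=1}^\nu(1-z_p)=\sum_{p=1}^\nu z_pH_{k-1}(z_1,\dots,z_p)\prod_{p'<p}(1-z_{p'}).$$

The $p$th term has modulus at most $\binom{k+p-2}{k-1}\eta^k(1+\eta)^{\nu-1}$. These binomial coefficients sum to $\binom{k+\nu-1}{k}$, which proves Eq. (9).

For the count, let $R_j$ be the denominator of $B_j$. Let $V_j(\ell)$ be the space of functions $Q/R_j^\ell$, with $Q$ a polynomial in $\gamma_j$ of degree at most $\ell n_j$. These spaces are nested and independent of $\Phi$, and $\dim V_j(\ell)=\ell n_j+1$.

The factor $1-z$ vanishes at $\gamma_j=\omega$. Hence $(1-z)/(\gamma_j-\omega)$ is a polynomial of degree at most $n_j-1$ divided by $R_j$. There are $2m_j$ such factors for each $j$, and $P_b$ has degree at most $2m_j$, so

$$P_b\,w_\gamma\prod_p(1-z_p)\in\bigotimes_jV_j(2m_j).$$

This proves the count for $k=1$.

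For general $k$, the last sum in Eq. (8) is a combination of products $\prod_jB_j^{i_j}$ with $\sum_ji_j<k$. Multiplication by $B_j$ maps $V_j(\ell)$ into $V_j(\ell+1)$. Choose real bases adapted to the nested spaces, with at most $n_j$ new functions at each level $\ell\ge0$. Only products of total level at most $\nu+k-1$ occur, and there are at most $\binom{k+\nu+r-1}{r}\prod_jn_j$ of them. Multiplying by the $D$ functions $u_b$ gives Eq. (10).

Thus $\theta\mapsto\widetilde W_\theta(\Phi)$ lies in one explicit finite-dimensional space for all $\Phi$. Choose benchmarks $\theta_i$ whose values determine the elements of this space on the parameter region, and let $c_i$ be the corresponding Lagrange basis. ∎

To obtain Eq. (6), take $k=1$. Eq. (2) gives $\eta\le\epsilon/2\nu$, so the relative error is at most $(\epsilon/2)e^{\epsilon/2}<\epsilon$.

To obtain Eq. (7), write $L=\ln(1/\epsilon)$ and take $n_j=\lceil\sqrt L/\ln\rho_j\rceil$. For large $L$ we have $\eta\le2e^{-\sqrt L}\le1$, so the relative error is at most $4^\nu(4e^{-\sqrt L})^k$. This is at most $\epsilon$ for

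$$k=\Big\lceil\frac{L+\nu\ln4}{\sqrt L-\ln4}\Big\rceil=\sqrt L+O(1).$$

Eq. (10) then gives Eq. (7). The number of propagators affects only the $o(1)$ term.

### 2.4 The event sample

Let $p_\theta=W_\theta/S(\theta)$. We seek a probability density $q$ with $p_\theta\le Cq$ for every $\theta$.

Define the Gram matrix $G_\gamma=\int A^\dagger A\,w_\gamma\,d\lambda$. Its null space does not depend on $\gamma$ and does not contribute to any rate. We remove it, which can only reduce $d$. Set

$$\Psi_\gamma(\Phi)=w_\gamma\,\mathrm{tr}\big(AG_\gamma^{-1}A^\dagger\big),\qquad\text{so that}\quad\int\Psi_\gamma\,d\lambda=d.$$

Let $\pi$ be the product of the measures

$$d\pi_j=\tfrac12\delta_{\gamma_j^-}+\tfrac12\delta_{\gamma_j^+}+m_j\,\frac{d\gamma_j}{\gamma_j}\quad\text{on }[\gamma_j^-,\gamma_j^+].\tag{11}$$

**Proposition 3.** *With $C$ as in Eq. (4), $q=C^{-1}\int\Psi_\gamma\,d\pi(\gamma)$ is a probability density, and $p_\theta\le Cq$ for all $\theta$.*

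*Proof.* The normalisation holds because $\pi_j$ has mass $1+m_j\ln\kappa_j$.

The ratio $(y+\gamma'^2)/(y+\gamma^2)$ lies between $1$ and $\gamma'^2/\gamma^2$. The supremum and infimum of $w_\gamma/w_{\gamma'}$ over $\Phi$ therefore differ by a factor of at most $e^{\mathcal D}$, where $\mathcal D=\sum_j2m_j|\ln(\gamma_j/\gamma_j')|$. Using this and then the Cauchy–Schwarz inequality,

$$e^{-\mathcal D}p_\theta=e^{-\mathcal D}\frac{\|Av\|^2w_\gamma}{v^\dagger G_\gamma v}\le\frac{\|Av\|^2w_{\gamma'}}{v^\dagger G_{\gamma'}v}\le\Psi_{\gamma'}.\tag{12}$$

For $t_-\le t\le t_+$, direct integration gives

$$\tfrac12e^{-2m(t-t_-)}+\tfrac12e^{-2m(t_+-t)}+m\int_{t_-}^{t_+}e^{-2m|t-t'|}\,dt'=1.$$

Taking $t=\ln\gamma_j$ shows that $\int e^{-\mathcal D}d\pi(\gamma')=1$. Integrating Eq. (12) against $\pi$ completes the proof. ∎

A finite mixture also works. Split each range of $\ln\gamma_j$ into $\lceil m_j\ln\kappa_j\rceil$ equal cells and give each midpoint weight $e$. Then $\int e^{-\mathcal D}d\pi\ge1$, and the same proof gives $C=d\prod_je\lceil m_j\ln\kappa_j\rceil$.

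Now draw $\Phi_1,\dots,\Phi_N$ independently from $q$ and simulate each event once. Let $I_{\alpha n}\in\{0,1\}$ record whether event $n$ enters region $\alpha$. The estimate

$$\hat s_\alpha(\theta)=\frac1N\sum_nI_{\alpha n}\frac{W_\theta(\Phi_n)}{q(\Phi_n)}\tag{13}$$

is unbiased, with variance at most $Cs_\alpha S/N$. This is the Poisson variance of a dedicated run of $N/C$ events at that point.

**Proposition 4.** *If $p_\theta\le Cq$ for all $\theta$, then with probability at least $1-\delta$,*

$$\big|\sqrt{\hat s_\alpha}-\sqrt{s_\alpha}\big|\le2\sqrt{C\Lambda S/N}\qquad\text{for all }\theta,\alpha.$$

*Proof.* We use two published results.

First, let $\mathcal S$ be a class of sets that cuts out at most $\Pi$ subsets of any $2N$ points. Let $P$ be a probability distribution and $P_N$ its empirical distribution. With $\beta=2\sqrt{\ln(4\Pi/\delta')/N}$, each of the inequalities

$$P-P_N\le\beta\sqrt P,\qquad P_N-P\le\beta\sqrt{P_N}$$

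holds throughout $\mathcal S$ with probability at least $1-\delta'$ (Ref. [19], Corollary 6).

Second, $n\ge K$ polynomials of degree at most $\Delta$ in $K$ variables have at most $(8e\Delta n/K)^K$ sign patterns [20].

Let $f=I_\alpha\,p_\theta/(Cq)\in[0,1]$. By the second result, the sets $\{f>u\}$, for all $\theta$ and $u>0$, have $\Pi\le(16e\Delta N/K)^K$. Apply the first result with $\delta'=\delta/2J$, so that $\beta=2\sqrt{\Lambda/N}$, and integrate over $u\in(0,1)$. Concavity of the square root gives

$$Pf-P_Nf\le\beta\sqrt{Pf},\qquad P_Nf-Pf\le\beta\sqrt{P_Nf}.$$

Hence $|\sqrt{P_Nf}-\sqrt{Pf}|\le\beta$. Finally, $Pf=s_\alpha/CS$ and $P_Nf=\hat s_\alpha/CS$. ∎

*Proof of Theorem 1.* Define $\hat s_{\alpha i}$ by Eq. (13), with $\widetilde W_{\theta_i}$ in place of $W_\theta$. Proposition 2 holds event by event, so $|\tilde s_\alpha-\hat s_\alpha|\le\epsilon\hat s_\alpha$. It follows that $|\sqrt{\tilde s_\alpha}-\sqrt{\hat s_\alpha}|\le\epsilon\sqrt{\hat s_\alpha}$. Propositions 3 and 4 now give Eq. (5). ∎

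### 2.5 Optimality

Consider $D$ non-interfering final states $X_b$, each produced through $r$ resonances with independently varying widths:

$$W_\theta=\sum_{b=1}^Dg_b^2\,\mathbf 1_{X_b}(\Phi)\prod_{j=1}^r\frac1{x_j^2+\gamma_j^2},\qquad x_j=q_j^2-M_j^2\in\mathbb R.\tag{14}$$

On each $X_b$, take $\lambda$ to be Lebesgue measure in $x$.

**Theorem 5.**

*(a) Any formula $\sum_{i=1}^Tc_i(\theta)t_i(\Phi)$ that reproduces the yields of Eq. (14) to relative error $\epsilon$, for all acceptances and parameters, has*

$$T\ge(1-o(1))\,\frac{D\ln^r(1/\epsilon)}{r!\prod_j\ln\rho_j}.$$

*(b) For any process, let $C_*=\int\sup_\theta p_\theta\,d\lambda$. Suppose that a procedure treats the simulation as a black box and calls it at most $N$ times, possibly adaptively. Suppose also that, for every acceptance, it achieves $|\sqrt{\hat s}-\sqrt s|\le h\sqrt S$ for all $\theta$ with probability at least $1-\delta>\frac12$. Then*

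$$\liminf_{h\to0}h^2N\ge(1-2\delta)\,C_*/4.$$

Part (a) shows that Eq. (7) cannot be improved in general, even in its constant. Part (b) matches Proposition 4, applied with $q\propto\sup_\theta p_\theta$, to within a factor $16\Lambda/(1-2\delta)$.

For Eq. (14) we can compute $C_*$. The envelope of the densities $\gamma/[\pi(x^2+\gamma^2)]$ equals $1/(2\pi|x|)$ for $\gamma^-\le|x|\le\gamma^+$. The two remaining regions each have mass $\frac12$. Thus

$$C_*=D\prod_j\Big(1+\frac{\ln\kappa_j}{\pi}\Big).$$

Here $d=D$ and $m_j=1$, so the explicit $C$ of Eq. (4) is within a factor $\pi^r$ of the optimum.

## 3 Usage

### 3.1 Procedure

The required inputs are the Feynman rules and matrix elements that GUM already obtains from a Lagrangian.

1. Read off $m_j$, $v$ and $u_b$ from the diagrams, and $\kappa_j$ from the scan ranges.
2. Compute the matrices $G_\gamma$ at parton level and generate events from $q$.
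3. Shower these events and pass them through the detector simulation once.
4. Accumulate the $T$ weights $\widetilde W_{\theta_i}/q$ in each signal region.
5. During the scan, evaluate $\sum_ic_i(\theta)\hat s_{\alpha i}$.

The last step calls no event generator or matrix-element code.

### 3.2 Collider likelihoods

Eq. (5) gives an interval for every yield, and hence an enclosure for any likelihood built from the yields. For a Poisson count $n$ with known background $b>0$, the enclosure is simple. Put $\mu=s+b$ and

$$Z=\mathrm{sgn}(\mu-n)\sqrt{-2\ln(\mathcal L/\mathcal L_{\max})},$$

where $\mathcal L_{\max}$ is the likelihood at $\mu=n$. Then

$$Z^2=2\int_n^\mu\frac{t-n}t\,dt\ge\frac{(\mu-n)^2}{\max(\mu,n)},\qquad \frac{dZ}{d\sqrt\mu}=\frac{2(\mu-n)}{Z\sqrt\mu}\le2\max\big(1,\sqrt{n/b}\big).$$

Adding $b$ can only reduce differences of square roots. Therefore, throughout the parameter space,

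$$|\tilde Z-Z|\le2\max\big(1,\sqrt{n/b}\big)\Big[\epsilon\sqrt s+(1+\epsilon)h\sqrt S\Big].$$

### 3.3 Relic density

A thermally averaged cross-section is a positive integral of squared amplitudes. Proposition 2 therefore gives it to relative error $\epsilon$ at all temperatures, in terms of $T$ precomputed functions of temperature per process. This includes co-annihilation at fixed external masses.

The error is not amplified by the standard Boltzmann equation $Y'=-F(Y^2-Y_{\rm eq}^2)$, where $F\propto\langle\sigma v\rangle$. To see this, let $\zeta=1/(1-\epsilon)$, so that $F/\zeta\le\tilde F\le\zeta F$. Then

$$(\zeta Y)'=-\frac F\zeta(\zeta Y)^2+\zeta FY_{\rm eq}^2\ge-\tilde F\big[(\zeta Y)^2-Y_{\rm eq}^2\big].$$

Thus $\zeta Y$ is a supersolution of the approximate equation, and in the same way $Y/\zeta$ is a subsolution. With the same initial condition, the comparison principle gives

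$$1-\epsilon\le\tilde\Omega/\Omega\le(1-\epsilon)^{-1}.$$

### 3.4 Limitations

Theorem 1 holds at fixed external masses and fixed masses of $s$-channel resonances. Proposition 4 does allow resonance masses to vary, but the cost is no longer logarithmic. A Breit–Wigner density whose $M^2$ ranges over an interval of length $X$, at fixed $\gamma$, has $C_*=1+X/(\pi\gamma)$. By Theorem 5(b), avoiding this cost requires an assumption about the detector response.

The results apply at tree level with momentum-independent widths. Colour-flow and resonance-history assignments must be independent of $\theta$ once $\Phi$ is given. We count simulated events, and not the parton-level work in steps 2 and 4. The template count grows exponentially with $r$. We have not implemented the method or studied its floating-point conditioning.

## 4 A worked example

### 4.1 The model

We take the example of Ref. [1], a Majorana fermion $\chi$ and a scalar mediator $Y$ with

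$$\mathcal L\supset-\frac{g_\chi}2\bar\chi\chi Y-\frac{c_Y}2\sum_fy_f\bar ffY.$$

Both couplings range over $[10^{-4},4\pi]$. At fixed masses, $\Gamma_Y$ is a non-negative combination of $g_\chi^2$ and $c_Y^2$. Hence $\kappa=(4\pi\times10^4)^2$ and $\ln\kappa=23.48$.

### 4.2 Phenomenology and constraints

At order $\alpha_s^2c_Y^2g_\chi^2$, the process $pp\to t\bar t\chi\chi$ has

$$W_\theta=\frac{c_Y^2g_\chi^2\,W_0(\Phi)}{y+\gamma^2},\qquad y=(m_{\chi\chi}^2-m_Y^2)^2,\qquad\gamma=m_Y\Gamma_Y,$$

so $d=D=r=m_1=1$. Annihilation to fermions has the same form. Annihilation to $YY$ is proportional to $g_\chi^4$ and has no $Y$ propagator.

When a single propagator multiplies a $\gamma$-independent numerator, the template count can be roughly halved by the known skeleton approximation [12]. Since $B(-\gamma)=1/B(\gamma)$, the function $\mathcal B=2B/(1+B^2)$ is rational of degree $n$ in $\gamma^2$. It has $|\mathcal B|\ge1$ for $\gamma^2\le0$, and $|\mathcal B|\le4\rho^{-n}$ on the scan range. Multiplying $W_\theta$ by $1-\mathcal B(\gamma^2)/\mathcal B(-y)$ cancels the pole as in Proposition 2. This leaves $n$ templates per coupling structure, with

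$$n=\Big\lceil\frac2{\pi^2}\ln(4\kappa)\ln\frac4\epsilon\Big\rceil.\tag{15}$$

### 4.3 Results

Eq. (15) gives 31 templates for $\epsilon=10^{-2}$ and 42 for $\epsilon=10^{-3}$. These counts cover the whole coupling plane, on and off resonance, for any cuts. With one more function for the $YY$ channel, 32 functions of temperature give the relic density to within a factor $1/0.99$.

Eq. (4) gives $C<24.5$. A single sample of $2.94\times10^8$ events therefore matches, at every pair of couplings, the Poisson variance of the 12 million events that Ref. [1] used for one point.

For the simultaneous bound, the relevant inequality is linear in $t$ and $t\gamma^2$, so we may take $K=2$ and $\Delta=1$. With $J=100$ and $\delta=0.01$, this gives $\Lambda<57$ and $h<4.4\times10^{-3}$. This value is about 30 times the pointwise standard deviation, so the simultaneous constants are conservative.

We can also compare with the vector-mediator fits of Ref. [3]. Those grids use 6 quark couplings in $[0.01,1]$, and 7 values of each dark matter coupling in $[0.01,3]$. The width then varies by at most $\kappa=300^2$. Table 2 gives our bounds for the lowest-order monojet amplitude.

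| Model | Coupling nodes per mass point in Ref. [3] | $d$ | $D$ | $C$ | $T$ at 1% |
|---|---|---|---|---|---|
| Majorana, scalar mediator [1] | – | 1 | 1 | 24.5 | 31 |
| Scalar, vector mediator [3] | 42 | 1 | 1 | 12.5 | 16 |
| Dirac, vector mediator [3] | 294 (before the unitarity cut) | 2 | 3 | 24.9 | 48 |

*Table 2: Upper bounds on the cost of covering all couplings at fixed masses. $C$ is the sample size in units of one single-point run. All templates are filled from that one sample.*

## 5 Summary

GUM made it possible to run a global fit starting from a Lagrangian. We have shown that, at tree level, the dependence of the rates on couplings, widths and spacelike masses can be reduced to a closed formula before the fit begins. The relative error is guaranteed for arbitrary cuts and interference. The template count is worst-case optimal to leading order, and one event sample with logarithmic overhead fills all the templates.

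The main open problem is to cover the masses of narrow resonances at comparable cost, which requires information about detector resolution. Other natural next steps are an implementation in GUM and an extension to loop amplitudes.

## Appendix A: Lower bound on the number of templates

We prove Theorem 5(a). Call the approximation $\widetilde W_\theta$. Accuracy for every acceptance implies $|\widetilde W_\theta-W_\theta|\le\epsilon W_\theta$ almost everywhere, for each $\theta$. We may take the $t_i$ to be a basis of the span of the $\widetilde W_\theta$, so they are integrable.

The plane slit along $[\gamma_j^-,\gamma_j^+]$ and its mirror image is conformally an annulus of radius ratio $\rho_j^2$ [13]. By symmetry, the right half-plane slit along $[\gamma_j^-,\gamma_j^+]$ has ratio $\rho_j$.

The ellipse with foci $\pm1$ and semi-axis sum $\rho_j$, slit along $[-1,1]$, also has ratio $\rho_j$. Map its interior conformally onto the right half-plane, symmetrically about the real axis. Since $\rho_j$ determines $\kappa_j$, a dilation makes the image of $[-1,1]$ equal to $[\gamma_j^-,\gamma_j^+]$. Let $\varphi_j$ be the inverse map. It is continuous up to the boundary.

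Set $L=\ln(1/\epsilon)$, $L'=L-(r+1)\ln L$ and

$$\mathcal I=\Big\{i\in\mathbb N_0^r:\ \sum_ji_j\ln\rho_j\le L'\Big\}.$$

Comparison with the volume of this simplex gives $|\mathcal I|\ge L'^r/(r!\prod_j\ln\rho_j)$. Also, $|\mathcal I|=O(L^r)$.

For real coefficients $f_{b,i}$, define

$$F_b(\gamma)=\sum_{i\in\mathcal I}f_{b,i}\prod_j\mathsf T_{i_j}\big(\varphi_j(\gamma_j)\big),$$

where $\mathsf T_n$ are the Chebyshev polynomials. Let $\|F_b\|$ be the maximum of $|F_b|$ on the box of scan ranges. Chebyshev orthogonality gives $|f_{b,i}|\le2^r\|F_b\|$, and $|\mathsf T_n|\le\rho^n$ on the ellipse. On the product of half-planes, therefore,

$$|F_b|\le2^r|\mathcal I|\,e^{L'}\|F_b\|.\tag{16}$$

Define the test function $a(\Phi)=\mathrm{Re}\,F_b(ix_1,\dots,ix_r)$ on $X_b$. For real $\gamma$ the value $F_b(\gamma)$ is real, and the Poisson formula gives

$$F_b(\gamma)=\int_{X_b}a\prod_j\frac{\gamma_j/\pi}{x_j^2+\gamma_j^2}\,d^rx.$$

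Suppose that $T<D|\mathcal I|$. Then some non-zero choice of coefficients satisfies the $T$ linear conditions $\int a\,t_i\,d\lambda=0$, so $\int a\widetilde W_\theta\,d\lambda=0$ for all $\theta$.

Choose $b$ with $F_b\ne0$. Set $g_b=1$ and all other couplings to zero, and take $\gamma$ at a maximum of $|F_b|$ on the box. The Poisson kernel has unit mass, so Eq. (16) gives

$$\|F_b\|=\prod_j\frac{\gamma_j}\pi\,\Big|\int a\,(W_\theta-\widetilde W_\theta)\,d\lambda\Big|\le\epsilon\,2^r|\mathcal I|\,e^{L'}\|F_b\|=O(1/L)\,\|F_b\|.$$

This is impossible for small $\epsilon$. Hence $T\ge D|\mathcal I|$. ∎

The infinite range of $x_j$ is not essential. If $y=x^2$ is restricted to $[0,y_{\max}]$, then

$$\frac1{y+\gamma^2}=\frac{y_{\max}}{(y_{\max}-y)(y_{\max}+\gamma^2)}\cdot\frac1{y'+\gamma'^2},\qquad y'=\frac y{y_{\max}-y},\quad\gamma'^2=\frac{\gamma^2}{y_{\max}+\gamma^2}.$$

Positive factors that depend only on $\Phi$, or only on $\theta$, do not affect relative errors. The bound therefore holds with $\kappa$ replaced by the range of $\gamma'$, which is close to $\kappa$ when $y_{\max}\gg(\gamma^+)^2$.

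## Appendix B: Lower bound on the number of events

We prove Theorem 5(b). Choose points $\theta_1,\dots,\theta_n$ and put $C_n=\int\max_ip_{\theta_i}\,d\lambda$. Partition phase space according to which density is largest.

The measure $\lambda$ has no atoms. We can therefore cut these parts into at least $C_n/(4h^2)-n$ disjoint pieces, each with $p_{\theta_i}$-mass greater than $4h^2$ for its own index $i$.

First run the procedure with acceptance $a=0$. With probability at least $1-\delta$, it returns $\sqrt{\hat s}\le h\sqrt S$ at every $\theta$.

Now let $a$ be the indicator of one piece. Then $\sqrt s>2h\sqrt S$ at the corresponding $\theta_i$, so that output would be a failure. With the same random numbers, the two runs coincide unless the procedure submits an event in the piece.

In the run with $a=0$, the procedure must therefore submit an event in that piece with probability at least $1-2\delta$. Summing over the disjoint pieces gives

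$$N\ge(1-2\delta)\Big(\frac{C_n}{4h^2}-n\Big).$$

Let $h\to0$, and then take the supremum over finite sets of points. Since $p_\theta$ is continuous in $(v,\gamma)$, the supremum of $C_n$ is $C_*$. ∎
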